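\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\w}{\omega}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\pol}{pol}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Localized Diagonalization of Shift-preserving Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

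\begin{abstract}
We prove a spectral theorem for shift-preserving operators in which the generators are well localized. A localized self-adjoint operator on a shift-invariant subspace of $L^2(\R^d)$ of length $n$ is diagonalized, up to any error $\eps>0$, by a Parseval frame of translates of $n+\lfloor d/2\rfloor$ localized functions. For normal operators $n+d$ functions suffice. Both numbers are optimal. In the self-adjoint case we also determine the trade-off between accuracy, redundancy and localization: for $d\geq2$ and $\lfloor d/2\rfloor\le r\le n$, the best localization radius that can be guaranteed with $n+r$ generators is of order $\eps^{-1}(n/r)^{1/2+o(1)}$.
\end{abstract}

\maketitle

\section{Introduction}

A closed subspace $V\subset L^2(\R^d)$ is shift invariant when it is preserved by the translations $T_k$, $k\in\Z^d$, and a bounded operator on $V$ is shift preserving when it commutes with them. Fiberization turns such a pair into a field of subspaces $J(\w)$ and a field of operators $R(\w)$ over the torus \cite{BDR,B}. The least number of functions whose translates generate $V$ is called its {\it length}.

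The simplest shift-preserving operators are the convolutions $\Lambda_a=\sum_k a(k)T_k$. Aguilera, Cabrelli, Carbajal and Paternostro \cite{ACCP} showed that they play the role of scalars: on a space of finite length, every normal shift-preserving operator is {\it $s$-diagonalizable},
\begin{equation}\label{eq:ACCP}
L=\sum_j\Lambda_{a_j}P_{V_j},
\end{equation}
with mutually orthogonal shift-invariant subspaces $V_j$. This theorem has been applied to dynamical sampling \cite{ACCP2}, extended to other groups \cite{BCCHM} and complemented by a triangular form \cite{AAC}.

These decompositions rest on measurable choices of eigenvectors of $R(\w)$, so they give no control on the decay of the generators of the $V_j$. In sampling and approximation theory, decay is what makes an expansion usable. One would like to know whether an operator that acts locally can be diagonalized by localized functions.

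This is a question about continuous fields of matrices. It goes back to Kadison \cite{Ka}, and the exact version has a negative answer \cite{GP}. Approximate versions were studied in \cite{CE,J,Li,X}. A self-adjoint field over a space of dimension at most two can be approximated by fields with simple spectrum \cite{CE}, although their eigenlines may have no continuous generators. In dimension three even the approximation fails. In arbitrary dimension, Jacob \cite{J} diagonalizes all but a block of size about $d/2$, after a rank one perturbation which need not be small.

We show that all the obstructions disappear once a few extra generators are allowed, and we find how many are needed. An {\it $\eps$-diagonalization} of $L$ (see Def.~\ref{def:eps}) consists of functions $\psi_1,\dots,\psi_N$ whose translates form a Parseval frame of $V$, and sequences $a_1,\dots,a_N$, such that
\begin{equation}\label{eq:intro}
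\Big\|L\sum_{j,k}b_j(k)T_k\psi_j-\sum_{j,k}(a_j*b_j)(k)T_k\psi_j\Big\|^2\le\eps^2\sum_{j}\|b_j\|^2
\end{equation}
for all $b_1,\dots,b_N\in\ell^2(\Z^d)$. If $S_j$ is the frame operator of $\{T_k\psi_j\}_k$, this gives the following counterpart of \eqref{eq:ACCP} on $V$:
$$\sum_{j=1}^NS_j=I\quad\text{and}\quad\Big\|L-\sum_{j=1}^N\Lambda_{a_j}S_j\Big\|\le\eps .$$
We measure localization by Lipschitz constants of fibers, in operator norm. In this way we speak of $\rho$-{\it localized} operators (Def.~\ref{def:loc}) and of the {\it radius} of an $\eps$-diagonalization, which bounds the spatial spread of its generators. Our main result is the following.

\begin{theorem}\label{thm:intro}
Let $L$ be a $\rho$-localized shift-preserving operator on a shift-invariant space $V\subset L^2(\R^d)$ of length $n$, and let $0<\eps\le1$.
\begin{enumerate}[\rm(i)]
\item If $L$ is self-adjoint, then for every integer $r\ge\lfloor d/2\rfloor$ and every $\gamma>1/2$ it has an $\eps$-diagonalization with $n+r$ generators and radius at most
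$$C_{d,\gamma}\,\frac{\rho}{\eps}\Big(1+\frac n{r+1}\Big)^{\gamma}.$$
\item If $L$ is normal, then it has an $\eps$-diagonalization with $n+d$ generators and radius at most $C_{d,n}\,\rho/\eps$.
\end{enumerate}
The sequences $a_j$ can be taken finitely supported. If the range function of $V$ is real analytic, the generators can also be taken with exponential decay.

The numbers $\lfloor d/2\rfloor$ and $d$ cannot be lowered. For $d\ge2$, the order $1/\eps$ in {\rm(i)} is optimal, and {\rm(i)} is false for every $\gamma<1/2$.
\end{theorem}

In particular, in dimensions two and three a single extra generator suffices for every localized self-adjoint operator, however its eigenvalues cross. In any dimension, a fixed redundancy $(n+r)/n>1$ in (i) gives a radius that does not depend on the length of the space.

The closest earlier results correspond to $L=0$, where one only asks for a localized Parseval frame of $V$. Kuchment \cite{Ku} constructed one with at most $2^dn$ generators, and $n+1$ suffice for $d\le3$ \cite{AK,CMM}; see also \cite{CGLM} for subspaces defined by crossing bands. In that case $n+\lfloor d/2\rfloor$ is the classical embedding dimension of vector bundles. Theorem~\ref{thm:intro} says that diagonalizing a self-adjoint operator needs no further generators, whereas a normal operator may need them. As far as we know, the bound on the radius in (i) is new even for $L=0$.

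The main difficulty is the dependence on $n$, about which obstruction theory gives no information. We choose eigenbases at the points of a grid and measure the Hilbert--Schmidt distance between neighbors. A random construction shows that refining the grid by a factor $M$ divides the square of this distance by almost $M^2$, while the error grows only by a constant factor. After several refinements, neighboring bases differ substantially in only a few directions, and the extra generators cover these directions.

Section~\ref{sec:sis} fixes the setting. In Section~\ref{sec:approx} we define $\eps$-diagonalizations and collect some tools. Section~\ref{sec:ext} proves the extension theorem behind the refinement step. Section~\ref{sec:frames} studies the topology of frames of eigenvectors, which is the origin of the numbers $\lfloor d/2\rfloor$ and $d$. In Section~\ref{sec:main} we combine these results to prove Theorems~\ref{thm:sa}, \ref{thm:min} and \ref{thm:normal}, which together give Theorem~\ref{thm:intro}.

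\section{Shift-invariant spaces and shift-preserving operators}\label{sec:sis}

We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_2$ for the unnormalized Hilbert--Schmidt norm. Projections are always orthogonal. The letters $C,c$ denote positive constants that depend only on $d$ and on the parameters shown as subscripts. They may change from line to line.

Let $\T^d=\R^d/\Z^d$ and $\mathcal H=L^2([0,1)^d)$. We use the periodic form of fiberization, the unitary map $\mathcal Z:L^2(\R^d)\to L^2(\T^d,\mathcal H)$ given by
$$\mathcal Zf(\w)=\sum_{k\in\Z^d}e^{-2\pi i\langle\w,k\rangle}f(\cdot+k)|_{[0,1)^d}.$$
It differs from the map $f\mapsto\{\hat f(\w+k)\}_k$ of \cite{ACCP,B} by a unitary in each fiber. Hence, by \cite{B}, a shift-invariant space $V$ has a {\it range function} $J(\w)\subset\mathcal H$, such that $f\in V$ if and only if $\mathcal Zf(\w)\in J(\w)$ a.e. Likewise, a shift-preserving operator $L:V\to V$ has a {\it range operator} $R(\w):J(\w)\to J(\w)$, such that $\mathcal ZLf(\w)=R(\w)\mathcal Zf(\w)$. The norm of $L$ is the essential supremum of $\|R(\w)\|$, and $L$ is self-adjoint or normal exactly when almost every $R(\w)$ is. The range operator of $\Lambda_a$ is the scalar $\hat a(\w)=\sum_ka(k)e^{-2\pi i\langle\w,k\rangle}$.

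We denote by $P(\w)$ the projection onto $J(\w)$, and we extend $R(\w)$ by zero to $J(\w)^\perp$.

\begin{definition}\label{def:loc}
Let $V\ne\{0\}$ have finite length and let $\rho\ge1$. A shift-preserving operator $L:V\to V$ is {\it $\rho$-localized} if $\|L\|\le1$ and both $P$ and $R$ are $\rho$-Lipschitz on $\T^d$ in operator norm. The range function is called real analytic if $P$ is.
\end{definition}

In this situation $\dim J(\w)$ is constant and equals the length $n$ of $V$. The condition $\|L\|\le1$ is only a normalization.

\begin{example}\label{ex:loc}
Suppose that the translates of $\varphi_1,\dots,\varphi_n$ form a Riesz basis of $V$, that $\|L\|\le1$, and that each $f\in\{\varphi_i,L\varphi_i\}$ satisfies $\sum_k(1+|k|)\|f\|_{L^2(k+[0,1)^d)}<\infty$. Then $P$ and $R$ are of class $C^1$, so $L$ is localized. If the $\varphi_i$ decay exponentially, $P$ is real analytic.

Taking orthonormal functions $\varphi_i$ supported in $[0,1)^d$, we see that every Lipschitz field of $n\times n$ contractions is the range operator of a localized operator, with $P$ constant.
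\end{example}

\section{Approximate $s$-eigenvalues and $s$-eigenvectors}\label{sec:approx}

Given $\psi_1,\dots,\psi_N\in V$, let $\Psi(\w):\CC^N\to\mathcal H$ be the operator with columns $\mathcal Z\psi_j(\w)$. The translates of the $\psi_j$ form a Parseval frame of $V$ if and only if $\Psi\Psi^*=P$ a.e.

\begin{definition}\label{def:eps}
An {\it $\eps$-diagonalization} of a localized operator $L$ with $N$ generators consists of $\psi_1,\dots,\psi_N\in V$ and sequences $a_1,\dots,a_N$ such that $\Psi$ and $\Delta=\diag(\hat a_1,\dots,\hat a_N)$ are continuous and
$$\Psi\Psi^*=P,\qquad\|R\Psi-\Psi\Delta\|\le\eps\quad\text{on }\T^d.$$
Its {\it radius} $\varrho$ is the Lipschitz constant of $\Psi$ in operator norm. Zero generators are allowed.
\end{definition}

The inequality above is the fiber form of \eqref{eq:intro}. To explain the word radius, let $\psi=\sum t_j\psi_j$ with $\sum|t_j|^2\le1$. Plancherel's theorem gives
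$$\sum_k|k|^2\,\|\psi\|^2_{L^2(k+[0,1)^d)}\le d\varrho^2/(4\pi^2).$$

We denote by $\pol(Y)$ the partial isometry in the polar decomposition of $Y$. The next lemma is standard, and we will often use it without mention.

\begin{lemma}\label{lem:polar}
Let $0<t<1$. On the set of finite rank operators whose nonzero singular values lie in $[t,1/t]$, the map $\pol$ is $C_t$-Lipschitz for both $\|\cdot\|$ and $\|\cdot\|_2$. For such $Y$ and bounded self-adjoint $A,B$,
\begin{equation}\label{eq:polar}
\|A\pol(Y)-\pol(Y)B\|\le C_t\|AY-YB\|.
\end{equation}
If $A,B$ are normal matrices and $A$ has size $n$, then \eqref{eq:polar} holds with $C_t\sqrt n$. Finally, $H\mapsto\chi_{(1/2,\infty)}(H)$ is $C$-Lipschitz for both norms on the Hermitian matrices within $1/4$ of a projection.
\end{lemma}

\begin{proof}
For $g\in C_c^\infty(\R)$, the map $H\mapsto g(H)$ is Lipschitz in both norms. This follows from Fourier inversion, since $H\mapsto e^{isH}$ is $|s|$-Lipschitz. With suitable choices of $g$, our two maps are $Yg(Y^*Y)$ and $g(H)$. To get \eqref{eq:polar}, compare $Y$ with $e^{isA}Ye^{-isB}$ and let $s\to0$. In the normal case, apply \eqref{eq:polar} to real and imaginary parts and use $\|A^*Y-YB^*\|_2=\|AY-YB\|_2$.
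\end{proof}

It is enough to choose the eigenvalues separately at each point.

\begin{lemma}\label{lem:select}
Let $L$ be $\rho$-localized and let $\Psi$ be $\varrho$-Lipschitz with $\Psi\Psi^*=P$. Suppose that for each $\w$ there is a diagonal matrix $\Delta_\w$ with $\|R(\w)\Psi(\w)-\Psi(\w)\Delta_\w\|\le\eps/2$. Then $L$ has an $\eps$-diagonalization with the same number of generators, radius at most $C(\varrho+\rho)$, and finitely supported $a_j$. The $\hat a_j$ are real if the $\Delta_\w$ are. If $P$ is real analytic, the generators decay exponentially.
\end{lemma}

\begin{proof}
Each $\Delta_\w$ gives an error below $3\eps/4$ near $\w$, and the error is a convex function of $\Delta$. A partition of unity, followed by uniform approximation, gives a diagonal trigonometric polynomial $\Delta$ with error less than $\eps$.

If $P$ is real analytic, let $\Psi_m$ be the Fej\'er means of $\Psi$. They are $\varrho$-Lipschitz. For large $m$ the functions
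$$\pol(P\Psi_m)=(P\Psi_m\Psi_m^*P+I-P)^{-1/2}P\Psi_m$$
are real analytic and $C(\varrho+\rho)$-Lipschitz, have range $J$, and converge uniformly to $\Psi$. We replace $\Psi$ by one of them. Then the norms $\|\psi_j\|_{L^2(k+[0,1)^d)}$ decay exponentially in $k$.
\end{proof}

For a Hermitian matrix $D$ and $\ell>0$, we will use the spectral projections
\begin{equation}\label{eq:windows}
p_a=\chi_{[a\ell,(a+1)\ell)}(D),\qquad a\in\Z.
\end{equation}

\begin{lemma}\label{lem:band}
Let $D$ be a Hermitian matrix.
\begin{enumerate}[\rm(i)]
\item For every matrix $Y$ there is $Y^\flat$ with $p_aY^\flat p_b=0$ for $|a-b|>1$, such that $\|Y^\flat\|\le\|Y\|$, $\|Y^\flat\|_2\le\|Y\|_2$ and $\|Y-Y^\flat\|\le C\|[D,Y]\|/\ell$.
\item Let $K,\eta>0$ and let $Y_1,\dots,Y_s$ satisfy $\|[D,Y_i]\|\le K$. There are a Hermitian $D'$ with $\|D-D'\|\le CK/\eta$ and a projection $\pi$ commuting with $D'$ such that
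$$\rank\pi\le C\eta^{-2}\sum_i\|Y_i\|_2^2\quad\text{and}\quad\|Y_i-\pi Y_i\pi\|\le\eta\ \text{ for all }i.$$
\end{enumerate}
\end{lemma}

\begin{proof}
(i). Put $Y^\flat=\int g(t)e^{itD/\ell}Ye^{-itD/\ell}\,dt$, where $g$ is a fixed Schwartz probability density with $\int g(t)e^{its}dt=0$ for $|s|\ge1$.

(ii). Take $\ell=CK/\eta$, so that $\|Y_i-Y_i^\flat\|\le\eta/4$, and put $D'=\sum_a a\ell p_a$. Let $\pi$ be the spectral projection of
$$\sum_{a,i}p_a\big(Y_i^{\flat*}Y_i^\flat+Y_i^\flat Y_i^{\flat*}\big)p_a$$
for the interval $((\eta/12)^2,\infty)$. It commutes with every $p_a$, and taking traces bounds its rank. The matrices $Y_i^\flat(I-\pi)$ and $(I-\pi)Y_i^\flat$ are block tridiagonal with blocks of norm at most $\eta/12$. Hence $\|Y_i^\flat-\pi Y_i^\flat\pi\|\le\eta/2$, and the claim follows.
\end{proof}

\section{Lipschitz extensions}\label{sec:ext}

In this section and the next, Lipschitz constants refer to $\|\cdot\|_2$, while ``within $\eta$'' refers to the operator norm. Our aim is to extend families of unitaries that almost commute with a Hermitian matrix, with a loss that does not depend on their size.

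\subsection{Random orthonormal bases}

We will choose bases of many subspaces at once, by projecting a single Gaussian matrix onto each of them and taking polar parts. Gaussian polar factors were used as a rounding device in \cite{BKS}. The idea of randomizing a singular retraction is familiar from \cite{HL}.

For $0<\sigma\le1/2$, put $f(Y)=Y(|Y|+\sigma)^{-1}$, where $|Y|=(Y^*Y)^{1/2}$. This is the upper right corner of the function $\phi(t)=t/(|t|+\sigma)$ applied to $\left(\begin{smallmatrix}0&Y\\Y^*&0\end{smallmatrix}\right)$. The function $\phi$ is $C^1$, and its divided differences at $(s,t)$ are at most $2/(\max(|s|,|t|)+\sigma)$. The derivative of a matrix function is the Schur multiplier by its divided differences \cite[Ch.~V]{Bh}. Thus $f$ is $C^1$ and $2/\sigma$-Lipschitz. Moreover, at a square matrix with singular value decomposition $g=\sum s_iu_iw_i^*$,
\begin{equation}\label{eq:DK}
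\|df_g(X)\|_2^2\le C\sum_{i,j}\frac{|\langle Xw_j,u_i\rangle|^2}{(\max(s_i,s_j)+\sigma)^2}.
\end{equation}

\begin{lemma}\label{lem:gauss}
Let $q,q'$ be projections of rank $m\ge1$ in $\CC^n$. Let $G$ be an $n\times m$ matrix of independent centered complex Gaussians of variance $1/m$. Then
\begin{align*}
\EE\|\pol(qG)-f(qG)\|_2^2&\le Cm\sigma,\\
\EE\|f(qG)-f(q'G)\|_2^2&\le C\log(1/\sigma)\,\|q-q'\|_2^2.
\end{align*}
\end{lemma}

\begin{proof}
As a map into $\ran q$, $g=qG$ is a square Gaussian matrix. Let $s_i$ be its singular values and $\nu(t)=\#\{i:s_i\le t\}$. We first check that
\begin{equation}\label{eq:nu}
\EE\,\nu(t)^2\le C(mt)^2
\end{equation}
(much sharper tail bounds are in \cite{Sz}). By Edelman's formula \cite{E}, $\mathbb P(\nu(t)\ge1)=1-e^{-m^2t^2}\le(mt)^2$.

Let $2\le l\le m/2$ and let $g'$ be $g$ with $l$ columns deleted. If $\nu(t)\ge2l$, then $g'$ has at least $l$ singular values not exceeding $t$, so $\tr(g'^*g')^{-1}\ge l/t^2$. Each diagonal entry of $(g'^*g')^{-1}$ is the inverse square distance from a column to the span of the others. It is therefore distributed as $m/\xi$, where $\xi$ is a Gamma variable of shape $l+1$. Since $\EE\xi^{-2}=1/(l(l-1))$, Markov's inequality gives $\mathbb P(\nu(t)\ge2l)\le C(mt/l)^4$. Now \eqref{eq:nu} follows from $\EE\nu^2\le\sum_j2j\,\mathbb P(\nu\ge j)$ and $\sum_jj\min(1,(mt/j)^4)\le C(mt)^2$.

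From \eqref{eq:nu} and $\nu\le m$ we get
\begin{align}
\EE\sum_i\frac{\sigma^2}{(s_i+\sigma)^2}&=\int_0^\infty\frac{2\sigma^2\,\EE\nu(t)}{(t+\sigma)^3}\,dt\le Cm\sigma,\label{eq:g1}\\
\EE\sum_{i,j}\frac1{(\max(s_i,s_j)+\sigma)^2}&=\int_0^\infty\frac{2\,\EE\nu(t)^2}{(t+\sigma)^3}\,dt\le Cm^2\log(1/\sigma).\label{eq:g2}
\end{align}
The first assertion is \eqref{eq:g1}.

For the second, rotating through the principal angles gives a skew-Hermitian $Z$ with $qZq=0$, $e^Zqe^{-Z}=q'$ and $\|Z\|_2\le2\|q-q'\|_2$. Let $G_t=e^{-tZ}G$, which has the law of $G$. The path $F(t)=e^{tZ}f(qG_t)$, $0\le t\le1$, joins $f(qG)$ to $f(q'G)$, and
$$\|F'(t)\|_2\le\|Z\|_2+\|df_g(X)\|_2,\qquad g=qG_t,\quad X=qZ(I-q)G_t.$$
Here $X$ is independent of $g$, so the conditional mean of $|\langle Xw_j,u_i\rangle|^2$ given $g$ is $\|Zu_i\|^2/m$. By unitary invariance, we may take each $u_i$ uniform on the unit sphere of $\ran q$ and independent of the singular values. Then $\EE\|Zu_i\|^2\le\|Z\|_2^2/m$. By \eqref{eq:DK} and \eqref{eq:g2}, $\EE\|F'(t)\|_2^2\le C\log(1/\sigma)\|Z\|_2^2$. Integrating in $t$ finishes the proof.
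\end{proof}

\subsection{Extension of families of unitaries}

Fix an integer $M\ge3$, the grid $\mathcal G=\{0,1/M,\dots,1\}^d$, a subset $S\subset\mathcal G$ containing $0$, and a number
$$\beta\ge\beta_0:=M^{2d+3}.$$
A {\it block algebra} $\cM$ is the algebra of all matrices that are block diagonal for some orthogonal decomposition of the space. Deleting the off-diagonal blocks is a projection onto $\cM$ that contracts both norms.

We will use Kirszbraun's theorem: a Lipschitz map from a subset of $\R^d$ to a Hilbert space extends to $\R^d$ with the same constant. After composing with a nearest point projection, the extension takes values in the closed convex hull of the given values.

\begin{proposition}\label{prop:lift}
Let $\cM$ be a block algebra.
\begin{enumerate}[\rm(i)]
\item Let $(q_x)_{x\in S}$ be a $\beta$-Lipschitz family of projections in $\cM$, whose rank in each block does not depend on $x$. There is a $C\beta\sqrt{\log M}$-Lipschitz family $(u_x)_{x\in S}$ in $\cM$ such that $u_x^*u_x=q_0$, $u_xu_x^*=q_x$, and $u_x=q_0$ whenever $q_x=q_0$.
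\item Every $\beta$-Lipschitz family of unitaries of $\cM$ indexed by $S$ extends to a $C\beta\sqrt{\log M}$-Lipschitz family of unitaries of $\cM$ indexed by $\mathcal G$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i). Suppose first that $\rank q_0\le CM^d\beta^2$, and take $\sigma=M^{-d-2}$. In each block, choose independently a Gaussian matrix as in Lemma~\ref{lem:gauss}, defined on the part of $\ran q_0$ lying in that block. Let $G$ be their direct sum and $v_x=\pol(q_xG)$. Almost surely $v_x^*v_x=q_0$ and $v_xv_x^*=q_x$. Consider the random variables
$$\xi_{xy}=\|f(q_xG)-f(q_yG)\|_2,\qquad\zeta_x=\|v_x-f(q_xG)\|_2.$$
Adding the estimates of Lemma~\ref{lem:gauss} over the blocks gives
$$\EE\xi_{xy}\le C\beta\sqrt{\log M}\,|x-y|,\qquad\EE\zeta_x\le C\beta/M.$$

These variables are $C/\sigma$-Lipschitz functions of $G$. For $\zeta_x$, this holds because $\zeta_x^2=\sum\sigma^2/(s_i+\sigma)^2$ almost surely, and the vector $(s_i)$ of singular values of $q_xG$ is a $1$-Lipschitz function of $G$. By the Gaussian Poincar\'e inequality, their variances are at most $C/\sigma^2$. There are at most $CM^{2d}$ variables. By Chebyshev's inequality, for some $G$ none of them exceeds its mean by more than $CM^d/\sigma\le C\beta/M$. Distinct points of $S$ are at least $1/M$ apart, so $u_x=v_xv_0^*$ has the required properties.

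In general, consider $B=\sum_x(q_x-q_0)^2\in\cM$. It commutes with $q_0$, and $\tr B\le CM^d\beta^2$. Let $\eta$ be a small constant and $\pi=\chi_{(\eta^2,\infty)}(B)$. Then $\rank\pi\le CM^d\beta^2$ and $\|(q_x-q_0)(I-\pi)\|\le\eta$. Hence $\pi q_x\pi+q_0(I-\pi)$ is within $2\eta$ of $q_x$. Applying $\chi_{(1/2,\infty)}$ to it gives a projection $q_x'+q_0(I-\pi)$ within $1/2$ of $q_x$, where $q_x'\le\pi$. The family $(q_x')$ is $C\beta$-Lipschitz, has constant rank in each block, and $q_0'=q_0\pi$. Let $(u_x')$ be given by the first case, and put
$$u_x=\pol\big(q_x(u_x'+q_0(I-\pi))\big).$$

(ii). Extend the family to a $\beta$-Lipschitz family of contractions $Y_x\in\cM$, $x\in\mathcal G$. The operators
$$\iota_x=\begin{pmatrix}2Y_x\\I-Y_x^*Y_x\end{pmatrix}(I+Y_x^*Y_x)^{-1}$$
form a $C\beta$-Lipschitz family of isometries, and $\iota_x=\binom{Y_x}0$ for $x\in S$. Apply (i) on $\mathcal G$ to the projections $q_x=\iota_x\iota_x^*$, in the block algebra of $2\times2$ matrices over $\cM$. On $S$ we have $q_x=I\oplus0$. Therefore $u_x^*\iota_x=\binom{W_x}0$ for all $x\in\mathcal G$, where $W_x\in\cM$ is unitary and $W_x=Y_x$ on $S$.
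\end{proof}

To pass from block diagonal to almost commuting unitaries, we factor the latter into two staggered block diagonal layers. For a single unitary this is a known device, see \cite{BEEK,GNVW}. Proposition~\ref{prop:lift} lets us carry it out for a whole family.

\begin{theorem}\label{thm:ext}
Let $D$ be a Hermitian matrix and $K>0$. Let $(W_x)_{x\in S}$ be a $\beta$-Lipschitz family of unitaries with $W_0=I$ and $\|[D,W_x]\|\le K$. Then it extends to a $C\beta\log M$-Lipschitz family of unitaries $(W_x)_{x\in\mathcal G}$ with $\|[D,W_x]\|\le CK$.
\end{theorem}

\begin{proof}
Let $\eta$ be a small constant and take $\ell=K/\eta$ in \eqref{eq:windows}. Put
$$e_b=\sum_{a=4b-2}^{4b+1}p_a,\qquad f_b=\sum_{a=4b}^{4b+3}p_a,\qquad F=\sum_{b\text{ even}}f_b.$$
Let $\cM_1,\cM_2$ be the block algebras of $(e_b)$ and $(f_b)$, and let $\mathcal P_1,\mathcal P_2$ delete the respective off-diagonal blocks. Every $X$ in either algebra satisfies $\|[D,X]\|\le4\ell\|X\|$.

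Fix $x\in S$ and write $W=W_x$. By Lemma~\ref{lem:band}, $B=W^\flat$ is block tridiagonal and within $C\eta$ of $W$. Of the two projections $\sum_{a<4b}p_a$ and $\sum_{a\ge4b}p_a$, let $F_b$ be the one with $F_be_b=Fe_b$. The only nonzero blocks of $[B,F_b]$ are in positions $(4b-1,4b)$ and $(4b,4b-1)$. Hence $[B,F]=\sum_b[B,F_b]$, and $[B,F_b]B^*$ is supported in the block $e_b$. So $WFW^*=F+[W,F]W^*$ is within $C\eta$ of
$$F+\sum_b[B,F_b]B^*\in\cM_1.$$
It follows that
$$q_x=\chi_{(1/2,\infty)}\big(\mathcal P_1(W_xFW_x^*)\big)$$
is a projection in $\cM_1$ within $C\eta$ of $W_xFW_x^*$. This family is $C\beta$-Lipschitz, and $q_0=F$. The projection $q_xe_b+F_b(I-e_b)$ is within $C\eta$ of $F_b+[B,F_b]B^*$, and hence of $WF_bW^*$. It therefore has the rank of $F_b$, which means that $\rank q_xe_b=\rank Fe_b$.

Apply Proposition~\ref{prop:lift}(i) to $(q_x)$ and to $(I-q_x)$, and add the results. We obtain unitaries $U_x\in\cM_1$ with $U_xFU_x^*=q_x$, so that $\|[U_x^*W_x,F]\|\le C\eta$. Since $f_bU_x^*Bf_{b'}=0$ for $|b-b'|>1$, we have
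$$\mathcal P_2(U_x^*B)=FU_x^*BF+(I-F)U_x^*B(I-F).$$
Thus $U_x^*W_x$ is within $C\eta$ of $\mathcal P_2(U_x^*W_x)$, and so also of the unitary $U_x'=\pol\mathcal P_2(U_x^*W_x)\in\cM_2$. For $\eta$ small enough we have factored
$$W_x=U_xU_x'Z_x,\qquad\|Z_x-I\|\le1/2,\quad\|[D,Z_x]\|\le CK,$$
and the three families are $C\beta\sqrt{\log M}$-Lipschitz on $S$.

Extend $(U_x)$ and $(U_x')$ by Proposition~\ref{prop:lift}(ii). Extend $(Z_x)$ inside its convex hull, where the last two inequalities persist. By Lemma~\ref{lem:polar}, $U_xU_x'\pol(Z_x)$ is the required extension.
\end{proof}

\section{Frames of eigenvectors}\label{sec:frames}

\subsection{Connectivity}

Let $E=E_1\oplus\dots\oplus E_s$ be an orthogonal decomposition of a finite-dimensional Hilbert space, with projections $e_a$. We think of the $E_a$ as eigenspaces, and consider two sets of operators, written by columns.
\begin{itemize}
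\item $\mathcal S_r(E)$ consists of the surjective operators $(X\mid y_1,\dots,y_r):E\oplus\CC^r\to E$ such that $X$ commutes with all the $e_a$, and $y_l\in E_{a_l}$ for some $a_1\le\dots\le a_r$.
\item $\mathcal N_N(E)$ consists of the surjective operators $(y_1,\dots,y_N):\CC^N\to E$ whose columns lie in $\bigcup_aE_a$.
\end{itemize}
We use basic facts on the connectivity of pairs, for which see \cite[Ch.~4]{Ha}. As usual, $(-1)$-connected means nonempty.

\begin{proposition}\label{prop:conn}
\
\begin{enumerate}[\rm(i)]
\item $\mathcal S_r(E)$ is $2r$-connected.
\item If $N=\dim E+r$ with $r\ge0$, then $\mathcal N_N(E)$ is $(r-1)$-connected.
\end{enumerate}
\end{proposition}

\begin{proof}
(i). For $\Phi\in\mathcal S_r(E)$, the operator $\Phi\Phi^*$ commutes with the $e_a$. So $(\Phi\Phi^*)^{-t/2}\Phi$, $0\le t\le1$, retracts $\mathcal S_r(E)$ onto its subset of coisometries. This subset is compact and semialgebraic, so all the pairs below are polyhedral. For $s=1$ it is a complex Stiefel manifold, which is $2r$-connected.

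We proceed by induction on $s$. For $0\le i,j\le r$, let $\mathcal X_i$ be the set of coisometries in $\mathcal S_r(E_1\oplus\dots\oplus E_{s-1})$ with $y_l=0$ for $l>i$. Let $\mathcal Y_j$ be the set of coisometries in $\mathcal S_r(E_s)$ with $y_l=0$ for $l\le r-j$. These are increasing families of $2i$-connected and $2j$-connected spaces. Put
$$\mathcal W_m=\bigcup_{i+j\le m}\mathcal X_i\times\mathcal Y_j.$$
The set of coisometries in $\mathcal S_r(E)$ is $\mathcal W_r$, while $\mathcal W_{2r}=\mathcal X_r\times\mathcal Y_r$ is $2r$-connected.

For $m>r$, the space $\mathcal W_m$ is obtained from $\mathcal W_{m-1}$ by gluing the products $\mathcal X_i\times\mathcal Y_j$ with $i+j=m$ along $(\mathcal X_{i-1}\times\mathcal Y_j)\cup(\mathcal X_i\times\mathcal Y_{j-1})$. The pair $(\mathcal X_i,\mathcal X_{i-1})$ is $(2i-1)$-connected, so up to homotopy its relative cells have dimension at least $2i$. The same applies to $(\mathcal Y_j,\mathcal Y_{j-1})$. Hence each gluing attaches only cells of dimension at least $2m\ge2r+2$, and does not change the homotopy groups of degree at most $2r$.

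(ii). We use induction on $N$. The cases $E=\{0\}$ and $r=0$ are clear. Otherwise let $Y=\bigcup_aE_a$, and cover $\mathcal N_N(E)$ by the open sets
$$\mathcal O_1=\{y_N\ne0\},\qquad\mathcal O_2=\mathcal N_{N-1}(E)\times Y.$$
The last column makes $\mathcal O_1$ a fiber bundle over $Y\setminus\{0\}$, because $GL(E_a)$ acts transitively on $E_a\setminus\{0\}$. Shrinking the components along $y$ retracts the fiber over $y$ onto $\mathcal N_{N-1}(y^\perp)$, which is $(r-1)$-connected. The subbundle $\mathcal O_1\cap\mathcal O_2$ has the $(r-2)$-connected fiber $\mathcal N_{N-1}(E)$. Hence the pair $(\mathcal O_1,\mathcal O_1\cap\mathcal O_2)$ is $(r-1)$-connected, and by gluing so is $(\mathcal N_N(E),\mathcal O_2)$.

Thus the inclusion of $\mathcal O_2$ is onto on homotopy groups of degree at most $r-1$. Since $Y$ is contractible, this inclusion is homotopic to a map into a single fiber of $\mathcal O_1$. It is therefore trivial on those groups.
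\end{proof}

\subsection{Uniform extension over cubes}

From now on $Q=[0,1]^i$, where $1\le i\le d$. For $\tau>0$ we use the $1$-Lipschitz thresholding map
$$\mathsf t_\tau(y)=\sum_a\big(1-\tau/\|e_ay\|\big)_+\,e_ay.$$
If $\|e_by\|\le\tau$ for all $b\ne a$, then $\mathsf t_\tau(y)$ lies on the segment from $0$ to $e_ay$, within $\tau$ of $e_ay$.

The next lemma is a compactness argument; compare \cite[Section 8]{T}.

\begin{lemma}\label{lem:compact}
Let $\mathcal S$ be $\mathcal S_{\lfloor d/2\rfloor}(E)$ or $\mathcal N_{\dim E+d}(E)$. Given $\beta$, there is $\beta'$, depending only on $\beta$, $d$ and $\dim E$, with the following property. Every $\beta$-Lipschitz map $g:\partial Q\to\mathcal S$ with singular values in $[1/2,2]$ extends to a $\beta'$-Lipschitz map $Q\to\mathcal S$ with singular values in $[1/\beta',\beta']$.
\end{lemma}

\begin{proof}
Up to unitary equivalence, $E$ has finitely many decompositions into nonzero subspaces. For each of them the maps $g$ form a compact set in the uniform norm. So it is enough to find a $\beta'$ that works for all $g$ within some $\tau>0$ of a given $g_0$.

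By Proposition~\ref{prop:conn}, $\mathcal S$ is $(d-1)$-connected, so $g_0$ has a continuous extension $G_0:Q\to\mathcal S$. Let $G_1$ be a Lipschitz map into the linear span of $\mathcal S$, within $\tau$ of $G_0$. Adding to $G_1$ the conical extension of $g-G_1|_{\partial Q}$, we get an extension $G$ of $g$ within $3\tau$ of $G_0$. Its Lipschitz constant is bounded independently of $g$.

Apply $\mathsf t_{3\tau}$ to the columns $y_l$ of $G$. At every point, each new column lies in any $E_a$ containing the corresponding column of $G_0$. The new map is within $O(\tau)$ of $G_0$. For small $\tau$ it therefore takes values in $\mathcal S$, with singular values bounded above and below. On $\partial Q$ the columns of $g$ have only been slightly rescaled, so the segments joining $g$ to the new boundary values stay in $\mathcal S$, with similar bounds. We insert these segments in a collar of $\partial Q$.
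\end{proof}

For a Hermitian $n\times n$ matrix $D$ and $r=\lfloor d/2\rfloor$, let $\mathcal F(D,K)$ be the set of $n\times(n+r)$ matrices $\Psi$ with $\Psi\Psi^*=I$ and
\begin{equation}\label{eq:F}
\|D\Psi-\Psi(D\oplus\diag\nu)\|\le K\quad\text{for some real }\nu_1\le\dots\le\nu_r.
\end{equation}
For a normal $D$, let $\mathcal F'(D,K)$ be the set of $n\times(n+d)$ matrices with $\Psi\Psi^*=I$ and $\|D\Psi-\Psi\diag\nu\|\le K$ for some $\nu\in\CC^{n+d}$.

\begin{proposition}\label{prop:fill}
Let $\beta\ge1$ and $K>0$.
\begin{enumerate}[\rm(i)]
\item Every $\beta$-Lipschitz map $\Psi:\partial Q\to\mathcal F(D,K)$ with $\Psi(0)=(I\mid0)$ extends to a $C_\beta$-Lipschitz map $Q\to\mathcal F(D,C_\beta K)$. The constant does not depend on $n$.
\item The same holds for $\mathcal F'$, with a constant $C_{\beta,n}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i). Write $\Psi=(X\mid y_1,\dots,y_r)$, and let $\eta$ be small depending on $d$. We have $\|[D,X]\|\le K$ and $\|X-I\|_2\le\beta\sqrt d$. Apply Lemma~\ref{lem:band}(ii), with accuracy $\eta^2$, to the values of $X-I$ on an $(\eta^2/\beta)$-net of $\partial Q$. We get a projection $\pi$ of rank $m\le C_\beta$ such that, on all of $\partial Q$,
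$$\|X-\pi X\pi-(I-\pi)\|\le3\eta^2,\qquad\|(I-\pi)y_l\|\le3\eta.$$
The second inequality follows from the first and $XX^*+\sum y_ly_l^*=I$. We also get $D'$ commuting with $\pi$, and a number $K'\in[K,C_\beta K]$ with $\|D-D'\|\le K'$.

If two distinct eigenvalues of $D'$ on $E=\ran\pi$ are within $4mK'/\eta$ of each other, we move one onto the other and multiply $K'$ by $1+4m/\eta$. This can happen at most $m$ times. So we may assume that the distinct eigenvalues $t_1<\dots<t_s$ of $D'|_E$ are more than $4mK'/\eta$ apart, and still $K'\le C_\beta K$. Let $E_a$ be their eigenspaces.

Since $\|[D',X]\|\le3K'$, we have $\|e_aXe_b\|\le\eta/m$ for $a\ne b$. Hence $\|\pi X\pi-\sum e_aXe_a\|\le\eta$. At a point of $\partial Q$, take $\nu$ as in \eqref{eq:F} and let $t_{a_l}$ be the eigenvalue nearest to $\nu_l$, the smaller one in case of a tie. Then $a_1\le\dots\le a_r$. Also $\|(D'-\nu_l)y_l\|\le2K'$, which gives $\|(\pi-e_{a_l})y_l\|\le\eta$. Therefore
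$$\Psi'=\Big(I-\pi+\sum_ae_aXe_a\ \Big|\ \mathsf t_\eta(y_1),\dots,\mathsf t_\eta(y_r)\Big)$$
is $\beta$-Lipschitz and within $C\eta\le1/2$ of $\Psi$. It is the direct sum of the identity of $E^\perp$ and a map $\partial Q\to\mathcal S_r(E)$.

As the $e_a$ commute with $D'$, the matrix $\Psi'$ satisfies \eqref{eq:F} with the same $\nu$ and the bound $CK'$. So does every matrix on the segment from $\Psi$ to $\Psi'$. We place these segments in a collar of $\partial Q$ and fill the rest of $Q$ by Lemma~\ref{lem:compact}, or by a constant if $\pi=0$. The values of this filling satisfy \eqref{eq:F} with $\nu_l$ among the $t_a$ and the bound $2K'$. Taking polar parts and using Lemma~\ref{lem:polar} gives the extension.

(ii). Here $\Psi=(y_1,\dots,y_{n+d})$. Take $\pi=I$ and $m=n$, start from $D'=D$ and $K'=K$, and let $\eta$ depend also on $n$. Merge eigenvalues as above, now in the complex plane. As before, $\|(I-e_{a_l})y_l\|\le\eta$, where $t_{a_l}$ is an eigenvalue nearest to $\nu_l$. So $\Psi'=(\mathsf t_\eta(y_l))_l$ takes values in $\mathcal N_{n+d}(\CC^n)$ and is within $1/2$ of $\Psi$. We join $\Psi$ to $\Psi'$ by segments, fill by Lemma~\ref{lem:compact}, and take polar parts, using \eqref{eq:polar} for normal matrices.
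\end{proof}

\section{Localized $s$-diagonalization}\label{sec:main}

\subsection{Eigenbases on a grid}

Let $L$ be self-adjoint and $\rho$-localized. Let $D(\w)$ be the diagonal matrix of the eigenvalues of $R(\w)$ on $J(\w)$, in increasing order. By Weyl's inequality for $R+2P$, the function $D$ is $3\rho$-Lipschitz in operator norm. We fix a small constant $c_0=c_0(d)\le1/4$.

\begin{definition}
Let $1/h$ be an even positive integer, and suppose that $\rho h\le\min(K,c_0)$ and $n\rho^2h^2\le\kappa$. A {\it $(K,h,\kappa)$-system} is a family of isometries $U_v:\CC^n\to\mathcal H$ with range $J(v)$, indexed by $v\in h\Z^d/\Z^d$, such that
$$\|R(v)U_v-U_vD(v)\|\le K,\qquad\|U_v-U_w\|_2^2\le\kappa\quad\text{if }|v-w|=h.$$
\end{definition}

If $\rho h\le c_0$, any choice of ordered orthonormal eigenbases is a $(\rho h,h,4n)$-system.

Given a system, for $|\w-v|_\infty\le h$ we put
$$\Gamma_v(\w)=\pol(P(\w)U_v).$$
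Since $c_0$ is small, this is an isometry onto $J(\w)$, and $\Gamma_v(v)=U_v$. It is $C\rho$-Lipschitz for $\|\cdot\|$, and hence $C\sqrt\kappa/h$-Lipschitz for $\|\cdot\|_2$. Moreover,
\begin{equation}\label{eq:gauge}
\|\Gamma_v(\w)^*R(\w)\Gamma_v(\w)-D(v)\|\le CK,\qquad\|D(\w)-D(v)\|\le CK.
\end{equation}

The following refinement step is the core of the proof.

\begin{proposition}\label{prop:refine}
There is $C_1=C_1(d)\ge1$ with the following property. Let $M\ge3$ be an integer and $\alpha=C_1(\log M)^{2d}M^{-2}$. If there is a $(K,h,\kappa)$-system with $\kappa\ge M^{4d+6}$, then there is a $(C_1K,h/M,\alpha\kappa)$-system.
\end{proposition}

\begin{proof}
The grid of mesh $h$ divides $\T^d$ into cubes. We define $U_x$ at the points of the grid of mesh $h/M$ lying on faces of dimension $i$, by induction on $i$. On each such face we require
$$\|R(x)U_x-U_xD(x)\|\le CK,\qquad\|U_x-U_y\|_2\le C(\log M)^i\sqrt\kappa\,|x-y|/h.$$
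For $i=0$ we take the given system.

Let $Q$ be a face of dimension $i+1$. Identify it with $[0,1]^{i+1}$, so that a vertex $v$ becomes $0$. At the grid points of $\partial Q$ put $W_x=\Gamma_v(x)^*U_x$. These are unitaries with $W_0=I$, and $\|[D(v),W_x]\|\le CK$ by \eqref{eq:gauge}. They form a $C(\log M)^i\sqrt\kappa$-Lipschitz family for $\|\cdot\|_2$. For $i=0$ this comes from the definition of a system. For $i\ge1$ it holds because any two grid points $x,y\in\partial Q$ are joined by a grid path in $\partial Q$ of length at most $C|x-y|$.

As $\sqrt\kappa\ge\beta_0$, Theorem~\ref{thm:ext} extends $(W_x)$ to the grid points of $Q$, and we put $U_x=\Gamma_v(x)W_x$. This completes the induction. The case $i=d$ is the claim.
\end{proof}

\subsection{Self-adjoint shift-preserving operators}

We now pass from a system to a frame, in two ways. The first is for large $r$, and the second reaches the smallest possible $r$.

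\begin{proposition}\label{prop:frame}
There is $C_2=C_2(d)$ with the following property. Suppose that there is a $(K,h,\kappa)$-system.
\begin{enumerate}[\rm(i)]
\item If $r\ge C_2\kappa$, there is a field $\Psi(\w):\CC^{n+r}\to\mathcal H$ with $\Psi\Psi^*=P$ which is $C/h$-Lipschitz in operator norm, and such that at every point $\|R\Psi-\Psi\Delta_\w\|\le CK$ for some real diagonal $\Delta_\w$.
\item If $r\ge\lfloor d/2\rfloor$, the same holds with $C_\kappa$ in place of $C$.
\end{enumerate}
\end{proposition}

\begin{proof}
Zero columns can always be added, so it suffices to use at most $n+r$ columns.

(i). Let $\theta_v$ be the piecewise multilinear function equal to $1$ at $v$ and to $0$ at the other vertices. Put $X=\sum_v\theta_v\Gamma_v$. This field of contractions is $C/h$-Lipschitz, and $\|RX-XD\|\le CK$.

Fix $v$. For $|w-v|_\infty\le h$, the matrices $Y_w=U_v^*U_w-I$ satisfy $\|Y_w\|_2^2\le C\kappa$ and $\|[D(v),Y_w]\|\le CK$. Lemma~\ref{lem:band}(ii) with $\eta=1/8$ gives a matrix $D_v'$ within $CK$ of $D(v)$, and a projection $\pi_v$ of rank at most $C\kappa$ commuting with $D'_v$. Since $\Gamma_v^*\Gamma_w$ is within $Cc_0\le1/8$ of $U_v^*U_w$,
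\begin{equation}\label{eq:defect}
\|(I-\pi_v)(\Gamma_v^*X-I)\|\le1/4\quad\text{where }\theta_v>0.
\end{equation}

Let $m=\max_v\rank\pi_v$. Let $B_v$ be an $n\times m$ matrix whose columns are an orthonormal basis of $\ran\pi_v$ made of eigenvectors of $D'_v$, followed by zeros. For each of the $2^d$ classes $\mathfrak c$ of vertices modulo $2h\Z^d$, put
$$X_{\mathfrak c}=\sum_{v\in\mathfrak c}\theta_v\Gamma_vB_v.$$
At each point at most one term is nonzero. So the field $\Phi=(X\mid(X_{\mathfrak c})_{\mathfrak c})$ satisfies $\|R\Phi-\Phi\Delta_\w\|\le CK$ for some real diagonal $\Delta_\w$. It is bounded by $C$, is $C/h$-Lipschitz, and has $n+2^dm\le n+C_2\kappa$ columns.

Given $\w$, choose $v$ with $\theta_v(\w)\ge2^{-d}$. By \eqref{eq:defect}, for every $\xi\in\CC^n$,
$$\|\Phi^*\Gamma_v\xi\|\ge\max\Big(\tfrac34\|(I-\pi_v)\xi\|-\|\pi_v\xi\|,\ 2^{-d}\|\pi_v\xi\|\Big)\ge c\|\xi\|.$$
Thus $cP\le\Phi\Phi^*\le CP$, and we take $\Psi=\pol\Phi$.

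(ii). Let $r=\lfloor d/2\rfloor$ and put $\Psi(v)=(U_v\mid0)$ at the vertices. We extend $\Psi$ over the faces by induction on their dimension. On each face we require that $\Psi\Psi^*=P$, that $\Psi$ be $C_\kappa/h$-Lipschitz for $\|\cdot\|_2$, and that at every point
$$\|R\Psi-\Psi(D\oplus\diag\nu)\|\le C_\kappa K\quad\text{for some }\nu_1\le\dots\le\nu_r.$$
Suppose that $\Psi$ is defined on the boundary of a face $Q$. Rescale $Q$ to a unit cube, so that a vertex $v$ becomes $0$. By \eqref{eq:gauge}, $\Gamma_v^*\Psi$ is a $C_\kappa$-Lipschitz map from $\partial Q$ to $\mathcal F(D(v),C_\kappa K)$, and it equals $(I\mid0)$ at $0$. We extend it by Proposition~\ref{prop:fill}(i) and multiply by $\Gamma_v$. After $d$ steps $\Psi$ is defined on $\T^d$.
\end{proof}

\begin{theorem}\label{thm:sa}
Let $L$ be a self-adjoint $\rho$-localized operator on a space of length $n$. Let $0<\eps\le1$, $\gamma>1/2$ and $r\ge\lfloor d/2\rfloor$. Then $L$ has an $\eps$-diagonalization with $n+r$ generators and radius at most
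$$C_\gamma\,\frac\rho\eps\Big(1+\frac n{r+1}\Big)^\gamma.$$
The $\hat a_j$ are real trigonometric polynomials. If $P$ is real analytic, the generators decay exponentially.
\end{theorem}

\begin{proof}
Since $\gamma>1/2$, we can fix $M=M(d,\gamma)$ so large that the number $\alpha$ of Proposition~\ref{prop:refine} satisfies $\alpha<1$ and $C_1M\le\alpha^{-\gamma}$. Put $\kappa=\max(M^{4d+6},r/C_2)$, and let $j\ge0$ be the least integer with $4n\alpha^j\le\kappa$. Then
\begin{equation}\label{eq:count}
(C_1M)^j\le\alpha^{-j\gamma}\le C_\gamma\Big(1+\frac n{r+1}\Big)^\gamma.
\end{equation}

Start from a $(\rho h,h,4n)$-system and apply Proposition~\ref{prop:refine} $j$ times. We obtain a $(C_1^j\rho h,\,hM^{-j},\,\kappa)$-system. If $\kappa=r/C_2$, apply Proposition~\ref{prop:frame}(i). Otherwise $\kappa$ depends only on $d$ and $\gamma$, and we apply Proposition~\ref{prop:frame}(ii). In both cases we get a field $\Psi$ with $n+r$ columns, error at most $C_\gamma C_1^j\rho h$, and Lipschitz constant at most $C_\gamma M^j/h$.

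Let $1/h$ be the least even positive integer for which this error bound is at most $\eps/2$ and $\rho h\le c_0$. The Lipschitz constant is then at most $C_\gamma(C_1M)^j\rho/\eps$. We conclude by \eqref{eq:count} and Lemma~\ref{lem:select}.
\end{proof}

\begin{remark}
\

(i) In terms of Kadison's problem, the theorem says that a self-adjoint field becomes approximately diagonalizable after adding a summand of rank $\lfloor d/2\rfloor$. Indeed, let $q=\Psi^*\Psi$. Then $\Psi^*$ embeds $J$ isometrically onto $\ran q$, and $\Psi^*R\Psi+(I-q)\Delta(I-q)$ is within $2\eps$ of $\Delta$.

(ii) For $d\ge2$ one cannot take $\eps=0$, whatever the number of generators. Consider
$$R(\w)=\frac12\begin{pmatrix}\sin2\pi\w_1&\sin2\pi\w_2\\ \sin2\pi\w_2&-\sin2\pi\w_1\end{pmatrix}.$$
Its eigenlines along the first axis differ from those along the second, so every continuous field of eigenvectors vanishes at the origin.
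\end{remark}

\subsection{Minimality}

We begin with an observation used in all the lower bounds. Consider an $\eps$-diagonalization of a normal operator with $n+r$ generators. Suppose that the distinct eigenvalues of $R(\w)$ on $J(\w)$ are at least $3\delta$ apart, where $\delta>\eps$. For such an eigenvalue $\lambda$, let $P_\lambda$ be its eigenprojection, and let $\Pi_\lambda$ be the coordinate projection onto the indices $j$ with $|\hat a_j(\w)-\lambda|<\delta$. Since $P_\lambda\Psi(\lambda-\Delta)=P_\lambda(R\Psi-\Psi\Delta)$,
\begin{equation}\label{eq:labels}
\|P_\lambda\Psi(I-\Pi_\lambda)\|\le\eps/\delta<1.
\end{equation}
Hence $P_\lambda\Psi\Pi_\lambda$ maps onto $\ran P_\lambda$, and $\rank\Pi_\lambda\ge\rank P_\lambda$.

Call $\lambda$ {\it crowded} if more than $\rank P_\lambda$ indices satisfy $|\hat a_j(\w)-\lambda|\le\delta$. These closed discs are disjoint. So at most $r$ eigenvalues are crowded at each $\w$, and $\rank\Pi_\lambda\le\rank P_\lambda+r$.

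\begin{theorem}\label{thm:min}
Let $d\ge2$.
\begin{enumerate}[\rm(i)]
\item For $n\ge d$, there is a self-adjoint $C$-localized operator on a space of length $n$ that has no $\eps$-diagonalization with $\eps<1/(3d)$ and fewer than $n+\lfloor d/2\rfloor$ generators.
\item For $n\ge2$ and $0<\eps\le c$, there is a self-adjoint $C$-localized operator on a space of length $n$ for which every $\eps$-diagonalization with $n+r$ generators and finite radius $\varrho$ satisfies $r\ge1$ and
$$\varrho\ge\frac c\eps\Big(1+\frac nr\Big)^{1/2}.$$
\end{enumerate}
In both examples $P$ is constant and $R$ is real analytic.
\end{theorem}

\begin{proof}
By Example~\ref{ex:loc}, it suffices to give matrix fields. The rank one projections of $\CC^2$ form a $2$-sphere. Fix a real analytic map $p$ of degree one from $\T^2$ onto this sphere. Its range is a line bundle with Chern number $\pm1$.

(i). Let $m=\lfloor d/2\rfloor$ and
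$$R(\w)=\bigoplus_{l=1}^m\frac ld\,p(\w_{2l-1},\w_{2l})\oplus0,\qquad\delta=\frac1{3d}.$$
Let $O_l$ be the open set where the eigenvalue $l/d$ is not crowded. On $O_l$ there is a unique index $j$ with $|\hat a_j-l/d|<\delta$, and it is locally constant. By \eqref{eq:labels}, $P_{l/d}\mathcal Z\psi_j$ is a nowhere vanishing section of the line bundle $\ran P_{l/d}$ over $O_l$. So the first Chern class $x_l$ of this bundle vanishes on $O_l$.

If $r<m$, the sets $O_1,\dots,O_m$ cover $\T^d$. Each $x_l$ comes from $H^2(\T^d,O_l)$, so the cup product $x_1\cdots x_m$ vanishes. This contradicts the K\"unneth formula.

(ii). Let $\eta=1/100$ and $\eps\le\eta$. Put $k=\lfloor\eta/\eps\rfloor$, $m=\lfloor n/2\rfloor$ and
$$P_1(\w)=\big(p(k\w_1,k\w_2)\otimes I_m\big)\oplus0,\qquad R=P_1/k.$$
Take an $\eps$-diagonalization of radius $\varrho$ and restrict all fields to $\T^2\times\{0\}$. Let $\delta=1/(3k)$, and let $\Pi(\w)$ be the coordinate projection of the eigenvalue $1/k$. Then $\rank\Pi\le m+r$. Applying \eqref{eq:labels} to both eigenvalues gives
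$$\|P_1\Psi(I-\Pi)\|\le3\eta,\qquad\|P_1\Psi-\Psi\Pi\|\le6\eta.$$

Since $p$ is onto, there are $\w,\w'$ with $|\w-\w'|\le1/k$ and $\|[P_1(\w),P_1(\w')]\|=1/2$. If $\varrho\le\eta k$, then $\|P_1(\w')\Psi(\w)-\Psi(\w)\Pi(\w')\|\le8\eta$. As $\Pi(\w)$ and $\Pi(\w')$ commute, the commutator would have norm at most $28\eta<1/2$. Therefore
\begin{equation}\label{eq:low1}
\varrho\ge\eta k.
\end{equation}

The field of projections $q=\Psi^*P_1\Psi$ has rank $m$ and Chern number $\pm mk^2$. By \eqref{eq:low1} it is $C\varrho$-Lipschitz. Take a grid of mesh $h\ge c/\varrho$ such that $q$ varies by at most $\eta$ on each square, and let $\theta_v$ be its piecewise bilinear partition of unity. On a square, each of the four vertices $v$ satisfies $\|(I-\Pi(v))q\|\le4\eta$. Since $16\eta<1$, the product of the four $\Pi(v)$ has rank at least $m$. Their ranges therefore span a space $H$ of dimension at most $m+4r$.

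Put $u=\pol\big(\sum_v\theta_v\Pi(v)q\big)$ and $q'=uu^*$. The operator inside the polar part is within $4\eta$ of $q$. So $u^*u=q$, and $q'$ is a $C\varrho$-Lipschitz field of projections with the same Chern number as $q$. On each square $q'\le P_H$, and $P_H-q'$ is a projection of rank at most $4r$. Hence the partial derivatives of $q'$ have rank at most $8r$. The Chern--Weil formula, which extends to Lipschitz projections by smoothing, gives
$$2\pi mk^2=\Big|\int_{\T^2}\tr\big(q'[\partial_1q',\partial_2q']\big)\Big|\le Cr\varrho^2.$$
Together with \eqref{eq:low1}, this proves (ii).
\end{proof}

\subsection{Normal shift-preserving operators}

Complex eigenvalues cannot be ordered, and they may be permuted along loops. This is why the number of extra generators rises from $\lfloor d/2\rfloor$ to $d$.

\begin{theorem}\label{thm:normal}
Let $L$ be a normal $\rho$-localized operator on a space of length $n$, and let $0<\eps\le1$. Then $L$ has an $\eps$-diagonalization with $n+d$ generators, radius at most $C_n\rho/\eps$, and finitely supported $a_j$. If $P$ is real analytic, the generators decay exponentially.

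For $n\ge2d$, there is a normal $C$-localized operator on a space of length $n$ that has no $\eps$-diagonalization with $\eps<1/(3d)$ and fewer than $n+d$ generators.
\end{theorem}

\begin{proof}
Take a grid of mesh $h$ with $K:=\rho h\le c_0$. At each vertex choose an orthonormal eigenbasis $U_v$ of $R(v)$ on $J(v)$. Put $D_v=U_v^*R(v)U_v$, and let $\Psi(v)=(U_v\mid0)$ have $n+d$ columns. With $\Gamma_v$ as before, $\|\Gamma_v^*R\Gamma_v-D_v\|\le CK$.

We extend $\Psi$ over the faces as in Proposition~\ref{prop:frame}(ii). On the boundary of a rescaled face with vertex $v$, the map $\Gamma_v^*\Psi$ is $C_n$-Lipschitz with values in $\mathcal F'(D_v,C_nK)$, and Proposition~\ref{prop:fill}(ii) extends it. The resulting field has error at most $C_n\rho h$ and Lipschitz constant at most $C_n/h$. It remains to take $h$ of order $c_n\eps/\rho$ and apply Lemma~\ref{lem:select}.

For the second assertion, let
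$$R(\w)=\bigoplus_{l=1}^d\frac ld\begin{pmatrix}0&1\\e^{2\pi i\w_l}&0\end{pmatrix}\oplus0,\qquad\delta=\frac1{3d}.$$
The two eigenvalues $\pm(l/d)e^{\pi i\w_l}$ of the $l$-th block form a double cover of $\T^d$. Its class $x_l$ is the $l$-th generator of $H^1(\T^d;\Z/2)$. Let $O_l$ be the open set where neither of them is crowded. There each has a unique, locally constant index $j$ with $\hat a_j$ within $\delta$ of it. Choosing the eigenvalue with the smaller index trivializes the cover over $O_l$.

With $n+r$ generators and $r<d$, the sets $O_1,\dots,O_d$ cover $\T^d$. This would force $x_1\cdots x_d=0$, which is false.
\end{proof}

\begin{remark}
\

(i) For $d=1$ the last example is the classical covering space obstruction of \cite{GP}. It persists under small perturbations, so the positive result announced in \cite{Li} for spaces of dimension at most two needs a hypothesis that excludes it.

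(ii) We do not know whether Theorem~\ref{thm:sa} holds at the endpoint $\gamma=1/2$. Nor have we determined how the radius depends on $n$ for normal operators.
\end{remark}

\begin{example}
Let $V$ be the spectral subspace of a Schr\"odinger operator with bounded $\Z^d$-periodic potential, for a group of $n$ bands isolated from the rest of the spectrum. Let $L$ be the restriction of the operator to $V$, normalized. Then $P$ and $R$ are real analytic \cite{Ku}, while the bands inside the group may cross arbitrarily. Theorem~\ref{thm:sa} gives a Parseval frame of $n+\lfloor d/2\rfloor$ exponentially decaying Wannier functions in which $L$ splits into uncoupled scalar convolutions, up to the error $\eps$. The same frame decouples the evolution, since Duhamel's formula gives
$$\|e^{itR}\Psi-\Psi e^{it\Delta}\|\le|t|\,\eps,\qquad t\in\R.$$
\end{example}

\end{document}
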